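\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{{\textstyle\bigwedge^2}}
\newcommand{\fix}{\mathrm{fix}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Theta groups and the monodromy\\ of generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

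\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a generalized Kummer variety of dimension $2n-2$, with $n\geq 3$. By work of Markman and Mongardi, its monodromy group is an extension of an arithmetic Clifford group by $(\Z/n\Z)^4$. Markman left the class of this extension undetermined. We compute the class and give an explicit cocycle for it. The extension splits if and only if $n$ is odd.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Le groupe de monodromie d'une variété de Kummer généralisée de dimension $2n-2$, avec $n\geq 3$, est, d'après Markman et Mongardi, une extension d'un groupe de Clifford arithmétique par $(\Z/n\Z)^4$. Nous calculons la classe de cette extension, laissée indéterminée par Markman, et nous en donnons un cocycle explicite. L'extension est scindée si et seulement si $n$ est impair.
\end{abstract}

\tableofcontents

\vspace{1cm}

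We fix a complex abelian surface $A$ and an integer $n\geq 3$. We write $K$ for the generalized Kummer variety of dimension $2n-2$, which is the fibre over $0$ of the summation map $A^{[n]}\to A$. The group $\Gamma=A[n]$ acts on $K$ by translations, and $-1_A$ induces an involution $\iota$ of $K$. The \emph{monodromy group} $\Mon$ is the group of automorphisms of $H^*(K,\Z)$ generated by parallel transport along loops, in all smooth families of compact Kähler manifolds having $K$ as a fibre.

\bigskip

Markman \cite{Mar23}, using an upper bound due to Mongardi \cite{Mon16}, obtains an exact sequence
\begin{equation}\label{eq:markman}
1\longrightarrow\Gamma\longrightarrow\Mon\longrightarrow G\longrightarrow 1,
\end{equation}
in which $G$ is the stabilizer of a Mukai vector in an integral Clifford group. He points out in \cite[\S 1.1]{Mar23} that its extension class remains to be determined. The class cannot be read off from the representations on $H^2$ and $H^3$ directly, because $\Gamma$ acts trivially on both.

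We determine this class. When $n$ is odd it vanishes, for an elementary reason. When $n$ is even, put $W=A[2]\subset\Gamma$. The $G$-module $\Hom(H^2(K,\Z),\F_2)$ is then an extension of $\F_2$ by $\Alt W$, with some class $\beta\in H^1(G,\Alt W)$. We prove that the class of \eqref{eq:markman} is the image of $\beta$ under
$$H^1(G,\Alt W)\xrightarrow{\ \partial\ }H^2(G,W)\longrightarrow H^2(G,\Gamma),$$
where $\partial$ is the connecting map of $0\to W\to\Sym^2W\to\Alt W\to0$. We also prove that this image is nonzero, even on the stabilizer of a polarization of divisibility $1$ and square congruent to $2$ modulo $4$. The precise statements are Theorems \ref{th:class} and \ref{th:split}.

\bigskip

Section \ref{sec:recall} collects the known results that we use. In Section \ref{sec:theta} we attach to $K$ a central extension of $\Gamma\rtimes\langle\iota\rangle$ by a compact torus of dimension $7$. We compute it and show that $\Mon$ acts on it. In Section \ref{sec:class} we extract the extension class from this action.

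\bigskip

Theta groups, and the use of $-1$ to rigidify them, go back to Mumford \cite{Mum66}. O'Grady \cite{OGr22} studied the theta group of a holomorphic line bundle on a manifold of Kummer type and computed its commutator pairing. Our group is a topological version of his, which treats all classes in $H^2$ at once, and formula \eqref{eq:comm} below corresponds to his computation. The extra information that we exploit is the set of its elements that have a fixed point. The relation between quadratic and alternating forms over $\F_2$ plays a comparable role for automorphisms of extraspecial $2$-groups \cite{Gri73}.

\section{Background on generalized Kummer varieties}\label{sec:recall}

Nothing in this section is new.

\subsection{The second cohomology}\label{sec:lattice}

Put $H=H_1(A,\Z)$, so that $A=H_\R/H$, and choose an oriented basis $e_1,\dots,e_4$ of $H$. We identify $H/nH$ with $\Gamma$ by $h\mapsto h/n$.

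Put $L=H^2(K,\Z)$. If $\mathcal L$ is a topological line bundle on $A$, then $\mathcal L^{\boxtimes n}$ descends to $\Sym^nA$, and can be pulled back to $K$. This defines a map $H^2(A,\Z)\to L$. Let $\cO^{[n]}$ be the tautological bundle on $K$, whose fibre at a subscheme $\xi$ is $H^0(\cO_\xi)$, and put $\delta=-c_1(\cO^{[n]})$. The variety $K$ is simply connected, and
$$L=H^2(A,\Z)\oplus\Z\delta .$$
This sum is orthogonal for the Beauville--Bogomolov form. The form is the cup product on the first summand, and $(\delta,\delta)=-2n$ (see \cite{Bea83} and \cite[\S4]{Yos01}).

We mostly work with the dual lattice
$$N=\Hom(L,\Z)=\Alt H\oplus\Z\eps,\qquad \eps(\delta)=1 .$$
The form identifies $L$ with the sublattice $\Alt H\oplus 2n\Z\eps$ of $N$, with $\delta=-2n\eps$. On $N$ it is given by
$$(\eps,\eps)=-\frac1{2n},\qquad (\eps,y)=0,\qquad y\wedge y'=(y,y')\,e_1\wedge e_2\wedge e_3\wedge e_4\qquad(y,y'\in\Alt H).$$
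A class $\eta\in L$ has \emph{divisibility} $r>0$ if $(\eta,L)=r\Z$.

\subsection{Automorphisms and monodromy}

A compact Kähler manifold $X$ is \emph{of Kummer type} if it is deformation equivalent to $K$. We write $\Aut_0(X)$ for the group of its automorphisms acting trivially on $H^2(X,\Z)$. Automorphisms act on cohomology by push-forward.

\begin{theo}[\cite{BNS11}, {\cite[Theorem 2.1]{HT13}}, \cite{Ogu20}]\label{th:aut}
We have $\Aut_0(K)=\Gamma\rtimes\langle\iota\rangle$, and this group acts faithfully on $H^*(K,\Z)$. In a family of manifolds of Kummer type, the groups $\Aut_0$ form a local system, which acts on the family fibre by fibre.
\end{theo}

Put $P=\Aut_0(K)$. An automorphism of finite order is the monodromy of an isotrivial family over $\C^*$, so we regard $P$ as a subgroup of $\Mon$. Let $\Mon^2$ be the image of $\Mon$ in the orthogonal group of $L$.

\begin{theo}[{\cite[\S1.1]{Mar23}, \cite[Theorem 2.3]{Mon16}}]\label{th:mon2}
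The group $\Mon^2$ consists of the isometries $g$ of $L$ that preserve the orientation of positive definite $3$-planes and act on $N/L$ as multiplication by $\det g$.
\end{theo}

In particular, $\Mon^2$ contains every unipotent isometry acting trivially on $N/L$. It also contains the image of $\SL(H)$, acting naturally on $\Alt H$ and fixing $\eps$.

Finally we need two consequences of the Torelli theorem.

\begin{theo}[{\cite[Theorem 1.1 and Lemma 2.1]{Mar21}}]\label{th:univ}
Let $\mathfrak M$ be a connected component of the moduli space of marked manifolds of Kummer type.
\begin{enumerate}
\item There is a marked family $\mathcal Y\to\mathfrak M$ such that every marked family with classifying map $\kappa:S\to\mathfrak M$ is isomorphic to $\kappa^*\mathcal Y$ locally on $S$.
\item Every local system on $\mathfrak M$ is constant.
\end{enumerate}
\end{theo}

\section{The universal theta group}\label{sec:theta}

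We first define the theta group for an action of a finite group on a manifold. The definition is topological, which makes it behave well in families. We then compute it for $K$.

\subsection{For a finite group action}

Let $X$ be a connected, simply connected manifold with $H^2(X,\Z)$ finitely generated; this group is then free. Let $Q$ be a finite group of homeomorphisms of $X$ acting trivially on $H^2(X,\Z)$. Put
$$N_X=\Hom(H^2(X,\Z),\Z),\qquad \T_X=(N_X\otimes\R)/N_X .$$
Principal $\T_X$-bundles on $X$ are classified by $H^2(X,N_X)=\End(H^2(X,\Z))$. Let $\cP\to X$ be a bundle whose class is the identity. Every element of $Q$ lifts to a $\T_X$-equivariant homeomorphism of $\cP$. These lifts form a group $\mathcal A$, which is an extension of $Q$ by the gauge group $\mathcal G=C^0(X,\T_X)$. The constant maps form a central subgroup $\T_X$ of $\mathcal A$.

A \emph{theta group} is a subgroup $\Theta\subset\mathcal A$ that surjects onto $Q$ with kernel $\T_X$.

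\begin{lemma}\label{lem:unique}
Theta groups exist. Given two pairs $(\cP,\Theta)$ and $(\cP',\Theta')$, there is an isomorphism of bundles $\cP\to\cP'$ carrying $\Theta$ to $\Theta'$. The resulting isomorphism $\Theta\to\Theta'$ does not depend on its choice.
\end{lemma}

\begin{proof}
Since $X$ is simply connected, every map $X\to\T_X$ lifts to $N_X\otimes\R$. Hence $\mathcal G/\T_X$ is a real vector space, and $H^i(Q,\mathcal G/\T_X)=0$ for $i=1,2$. The extension $\mathcal A/\T_X$ of $Q$ therefore splits, and its splittings are conjugate under $\mathcal G/\T_X$. Theta groups are exactly the inverse images of the splittings. This gives the first two assertions.

For the third, let $u\in\mathcal G$ normalize $\Theta$, and lift it to $\tilde u:X\to N_X\otimes\R$. For $a\in Q$ the function $\tilde u\circ a-\tilde u$ is constant. The constant is zero because $a$ has finite order. Thus $u$ is $Q$-invariant, and it commutes with $\Theta$.
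\end{proof}

We may thus speak of \emph{the} theta group $\Theta(X,Q)$. It has a well-defined subset
$$\Theta^\fix=\{\theta\in\Theta(X,Q)\ :\ \theta\text{ has a fixed point in }\cP\}.$$
A homeomorphism $f:X\to X'$ conjugating $Q$ to $Q'$ induces an isomorphism $\Theta(X,Q)\to\Theta(X',Q')$. This isomorphism is $f_*$ on the tori and respects the subsets $\Theta^\fix$. When $f\in Q$, it is conjugation by any lift of $f$.

\subsection{For the variety $K$}

From now on $\T=(N\otimes\R)/N$ and $\Theta=\Theta(K,P)$. We write $\Theta$ multiplicatively, and denote by $[y]\in\T$ the class of $y\in N\otimes\R$.

\subsubsection{Generators and relations}

Put $c=(1-n)/2n$.

\begin{prop}\label{prop:theta}
There are a lift $J\in\Theta$ of $\iota$ and, for each $h\in H$, a lift $U(h)\in\Theta$ of $h/n\in\Gamma$, such that for all $h,k\in H$
\begin{gather}
U(h)\,U(k)=U(h+k)\,[c\,h\wedge k],\label{eq:law}\\
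U(h+nk)=U(h)\,\Big[\frac{n-1}2\,h\wedge k\Big],\label{eq:period}\\
J\,U(h)\,J^{-1}=U(-h)=U(h)^{-1}.\label{eq:sym}
\end{gather}
Moreover, if $h/n$ has order $n$, then its lifts lying in $\Theta^\fix$ are exactly the elements
\begin{equation}\label{eq:fix}
U(h)\,\Big[\frac{n-1}2\,\eps+\frac{h\wedge k}n\Big],\qquad k\in H .
\end{equation}
\end{prop}

\begin{proof}
We begin with a model of $\cP$. Define a bilinear map $B:H\times H\to\Alt H$ by $B(e_i,e_j)=e_i\wedge e_j$ for $i<j$, and $B(e_i,e_j)=0$ otherwise. Extend it to $H_\R$. Then
$$B(u,v)-B(v,u)=u\wedge v .$$
Let $\T_A=\Alt H_\R/\Alt H$. Since $B$ is integral, the formula $(u,z)\mapsto(u+k,z+B(u,k))$ defines an action of $k\in H$ on $H_\R\times\T_A$. The quotient is a $\T_A$-bundle on $A$. By the usual formula for the Chern class of a factor of automorphy \cite[\S2]{Mum70}, its class is the alternating map $(k,k')\mapsto k\wedge k'$, that is, the identity of $\Alt H$.

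Add the $n$ pull-backs of this bundle to $A^n$. Stabilizers in the symmetric group act trivially on the fibres, so the sum descends to $\Sym^nA$. Let $\cP_1$ be its pull-back to $K$. A point of $\cP_1$ above $\xi\in K$ is represented by a tuple $(u_1,\dots,u_n;z)$, where $z\in\T_A$ and the $u_i\in H_\R$ lift the points of $\xi$, counted with multiplicity. Tuples are taken modulo permutations of the $u_i$ and the relations
\begin{equation}\label{eq:rel}
(u_i\,;\,z)\sim\Big(u_i+k_i\,;\,z+\sum_iB(u_i,k_i)\Big),\qquad k_i\in H .
\end{equation}
By the definition of $K$, the sum $\sigma=\sum u_i$ lies in $H$.

Let $\cP_2$ be the circle bundle of $(\det\cO^{[n]})^{-1}$, with its natural action of $P$. By \S\ref{sec:lattice} we may take $\cP=\cP_1\times_K\cP_2$. All lifts below act on $\cP_2$ through this natural action.

\medskip

Define lifts on $\cP_1$ by
$$T(h)(u_i\,;\,z)=\Big(u_i+\frac hn\,;\,z+\frac{B(h,\sigma)}n\Big),\qquad J(u_i\,;\,z)=(-u_i\,;\,z).$$
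Both respect \eqref{eq:rel}. For $T(h)$, this is because replacing $u_i$ by $u_i+k_i$ adds $\sum_iB(h/n,k_i)$ to $B(h,\sigma)/n$. As $T(k)$ replaces $\sigma$ by $\sigma+k$, we have
$$T(h)T(k)=T(h+k)\,[B(h,k)/n],\qquad JT(h)J^{-1}=T(-h),\qquad J^2=1 .$$
By \eqref{eq:rel} we also have $T(nk)=[B(k,\sigma)-B(\sigma,k)]=1$. So $\T$, $J$ and the $T(h)$ generate a theta group.

Put
$$U(h)=T(h)\,[c\,B(h,h)] .$$
Since $1/n-c=c+1$, we obtain
$$U(h)U(k)=U(h+k)\,[(c+1)B(h,k)-cB(k,h)]=U(h+k)\,[c\,h\wedge k].$$
This is \eqref{eq:law}, and \eqref{eq:sym} follows. The number $cn^2=n(1-n)/2$ is an integer, so $U(nk)=1$. Together with \eqref{eq:law}, this gives \eqref{eq:period}.

\medskip

Suppose now that $h/n$ has order $n$. It acts on $A$ with orbits of cardinality $n$, so an invariant subscheme of length $n$ is a single reduced orbit. The fixed points of $h/n$ in $K$ are therefore the orbits
$$u_j=a+jh/n\quad(0\leq j<n),\qquad\text{with}\quad\sigma=na+\frac{n-1}2\,h\in H .$$
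Equivalently $a=\sigma/n+ch$, and every $\sigma\in H$ occurs. Above such a point, \eqref{eq:rel} gives
\begin{align*}
T(h)(u_0,\dots,u_{n-1};z)&=\big(u_1,\dots,u_{n-1},u_0+h\,;\,z+B(h,\sigma)/n\big)\\
&\sim\big(u_0,\dots,u_{n-1}\,;\,z+B(h,\sigma)/n-B(a,h)\big).
\end{align*}
The shift is $(h\wedge\sigma)/n-cB(h,h)$. Thus $U(h)$ acts on this fibre of $\cP_1$ by $[(h\wedge\sigma)/n]$. On the fibre of $\cP_2$ it acts by the sign of an $n$-cycle, which is $[(n-1)\eps/2]$. The lift that fixes the fibre of $\cP$ is therefore \eqref{eq:fix} with $k=-\sigma$.
\end{proof}

Since $2c\equiv1/n\pmod\Z$, formula \eqref{eq:law} gives
\begin{equation}\label{eq:comm}
U(h)\,U(k)\,U(h)^{-1}U(k)^{-1}=\Big[\frac{h\wedge k}n\Big].
\end{equation}

\subsubsection{Action of the monodromy group}

\begin{prop}\label{prop:action}
The kernel of $\Mon\to\Mon^2$ is $P$. The group $\Mon$ acts on $\Theta$ by group automorphisms, with the following properties.
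\begin{enumerate}
\item It acts on $\T$ through its action on $N$, and on $\Theta/\T=P$ by conjugation.
\item It preserves $\Theta^\fix$.
\item An element of $P$ acts as conjugation by any of its lifts.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be of Kummer type, and let $\mathcal X\to D$ be its Kuranishi family over a small polydisc. The group $Q=\Aut_0(X)$ acts on $\mathcal X$ over $D$, and by the equivariant Ehresmann theorem $\mathcal X$ is $Q$-equivariantly diffeomorphic to $X\times D$. Restriction therefore identifies $\Theta(\mathcal X,Q)$ with the theta group of each fibre, compatibly with the subsets $\Theta^\fix$. It follows that, in any family of Kummer type, the theta groups form a local system of abstract groups.

A loop in the base of a family through $K$ thus has a parallel transport on $H^*(K,\Z)$ and one on $\Theta$. Two families can be glued along their fibres $K$, so the pairs of transports obtained in this way form a group, which surjects onto $\Mon$. The transport on $\Theta$ has properties (1) and (2).

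Consider a loop whose transport on $L$ is trivial. After passing to a covering of the base $S$, it is a loop in the base of a marked family, with classifying map $\kappa:S\to\mathfrak M$. By Theorems \ref{th:aut} and \ref{th:univ}, the local marked isomorphisms from this family to $\kappa^*\mathcal Y$ form a finite covering of $S$, whose fibre at the base point is a $P$-torsor. Continuing one of them along the loop changes it by an element of $P$. The cohomology groups and the theta groups of $\mathcal Y$ form constant local systems on $\mathfrak M$. Hence both transports are induced by one and the same element $a\in P$.

This proves the assertion about the kernel. If the transport on $H^*(K,\Z)$ is trivial, then $a=1$ by Theorem \ref{th:aut}, so the transport on $\Theta$ is trivial too. The action on $\Theta$ therefore factors through $\Mon$, and it satisfies (3).
\end{proof}

The subgroup $\Gamma$ is generated by the elements of $P$ of order greater than $2$, so it is normal in $\Mon$. We write $G=\Mon/\Gamma$, as in \eqref{eq:markman}, and let $G$ act on $\Gamma$ by conjugation. The kernel of $G\to\Mon^2$ has order $2$. It is generated by the image of $\iota$, which is therefore central in $G$.

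\section{The extension class}\label{sec:class}

We first reduce the problem to the centralizer of $\iota$, which settles the case of odd $n$. For even $n$ we then compare this centralizer with an explicit group.

\subsection{The centralizer of the involution}

Let $C\subset\Mon$ be the centralizer of $\iota$.

\begin{lemma}\label{lem:centralizer}
The map $C\to G$ is surjective, with kernel $\Gamma[2]$.
\end{lemma}

\begin{proof}
The kernel is $\Gamma[2]$ because $\iota$ acts on $\Gamma$ by $-1$. The $\Gamma$-conjugates of $\iota$ are the elements $\gamma\iota$ with $\gamma\in2\Gamma$. It suffices to show that this set is stable under $\Mon$. For odd $n$ it is all of $P\setminus\Gamma$, and there is nothing to prove.

Let $n$ be even. Up to $\T$, the lifts of the elements of $\Gamma[2]$ are the $U(nk/2)$ with $k\in H$. They commute with $J$, by \eqref{eq:period} and \eqref{eq:sym}. By \eqref{eq:comm}, the commutator of $U(h)J$ with $U(nk/2)$ is then $[(h\wedge k)/2]$. This is trivial for all $k$ if and only if $h\in2H$. So the $\Gamma$-conjugates of $\iota$ are exactly the elements of $P\setminus\Gamma$ whose lifts centralize the inverse image of $\Gamma[2]$ in $\Theta$. This description is invariant under $\Mon$, by Proposition \ref{prop:action}.
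\end{proof}

\subsection{Linear algebra modulo $2$}\label{sec:mod2}

In \S\S\ref{sec:mod2}--\ref{sec:nonzero} we assume that $n$ is even. We identify $W=\Gamma[2]$ with $H/2H$, the point $k/2$ corresponding to the class of $k$. Then
$$N/2N=\Alt W\oplus\F_2\,\eps ,$$
and $\Alt W$ is the image of $L$. It is therefore stable under $G$, and $G$ acts trivially on the quotient $\F_2$. The class of this extension of $G$-modules is represented by the cocycle
\begin{equation}\label{eq:beta}
\beta:G\to\Alt W,\qquad\beta(g)=g\eps-\eps\pmod{2N}.
\end{equation}

\begin{lemma}\label{lem:wedge}
The action of $G$ on $\Alt W\subset N/2N$ is the exterior square of its action on $W$. The action on $W$ factors through $\Mon^2$ and is determined by this property.
\end{lemma}

\begin{proof}
Let $f\in\Mon$, and let $R\in\End(H)$ lift its action on $\Gamma=H/nH$. Applying $f$ to \eqref{eq:comm} gives
$$f(h\wedge k)\equiv Rh\wedge Rk\pmod{nN}.$$
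Reduction modulo $2$ proves the first assertion. The second follows because $\GL(W)\to\GL(\Alt W)$ is injective.
\end{proof}

We shall use the exact sequence of $\GL(W)$-modules
\begin{equation}\label{eq:sym2}
0\longrightarrow W\xrightarrow{\ w\mapsto w^2\ }\Sym^2W\xrightarrow{\ \pi\ }\Alt W\longrightarrow0,\qquad\pi(ww')=w\wedge w' .
\end{equation}
For nonzero $w\in W$, the map $\pi$ has a section over the subspace $w\wedge W$, given by
$$\lambda_w(w\wedge k)=wk+k^2 .$$
The right-hand side is additive in $k$ and vanishes for $k=w$, so $\lambda_w$ is well defined and linear. For $g\in\GL(W)$ we have $g\circ\lambda_w=\lambda_{gw}\circ g$.

Call a function $s$ from $W$ to an $\F_2$-vector space \emph{quadratic} if $s(w+w')-s(w)-s(w')$ is biadditive. Such a function vanishes at $0$ and is a polynomial of degree at most $2$ in the four coordinates. Each of its monomials omits a variable, whence
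\begin{equation}\label{eq:sum}
\sum_{w\neq0}s(w)=0 .
\end{equation}

\subsection{Construction of the comparison cocycle}\label{sec:cocycle}

We now lift $\beta$ to a cocycle on $C$ with values in $\Sym^2W$. Let $f\in C$, and choose $R\in\End(H)$ lifting its action on $\Gamma$. Modulo $2$, this endomorphism is the action of $f$ on $W$. We write $\beta(f)$ for the value of $\beta$ on the image of $f$ in $G$.

\begin{lemma}\label{lem:s}
There is a unique function $s:W\to N/2N$ such that
\begin{equation}\label{eq:s}
f(U(h))=U(Rh)\,[s(h)/2]\qquad(h\in H).
\end{equation}
It is quadratic, and for every nonzero $w\in W$ we have
\begin{equation}\label{eq:r}
r(w):=s(f^{-1}w)+\beta(f)\ \in\ w\wedge W .
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ centralizes $\iota$, we have $f(J)\in J\T$. So $f$ preserves the set of $\theta\in\Theta$ with $J\theta J^{-1}=\theta^{-1}$. By \eqref{eq:sym}, an element $U(h)[y]$ belongs to this set if and only if $2y\in N$. Hence \eqref{eq:s} defines a unique function $s:H\to N/2N$.

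Put $b(h,k)=s(h+k)-s(h)-s(k)$. Applying $f$ to \eqref{eq:law} gives
$$[b(h,k)/2]=\big[c\,(Rh\wedge Rk-f(h\wedge k))\big].$$
Thus $b$ is biadditive and $b(k,k)=0$. It follows that $s(2k)=0$ and $s(h+2k)=s(h)$. So $s$ is a quadratic function on $W$.

Let $h\in H$ be a primitive vector lifting $f^{-1}w$. Both $h/n$ and $Rh/n$ have order $n$. By \eqref{eq:fix}, the element $U(h)[\eps/2]$ lies in $\Theta^\fix$, and hence so does its image
$$U(Rh)\,[(s(h)+f\eps)/2].$$
By \eqref{eq:fix} again, $[(s(h)+\beta(f))/2]$ lies in the subgroup $\{[(Rh\wedge k)/n]:k\in H\}$ of $\T$. The class of $Rh$ is part of a basis of $H/nH$, so this subgroup is a free $\Z/n\Z$-module of rank $3$. Its $2$-torsion therefore consists of the elements $[(Rh\wedge k)/2]$. As $Rh$ reduces to $w$, this proves \eqref{eq:r}.
\end{proof}

Define
$$\varphi(f)=\sum_{w\neq0}\lambda_w(r(w))\ \in\ \Sym^2W,$$
the sum running over the $15$ nonzero elements of $W$.

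\begin{prop}\label{prop:phi}
The element $\varphi(f)$ does not depend on $R$. Moreover:
\begin{enumerate}
\item $\pi(\varphi(f))=\beta(f)$ for $f\in C$;
\item $\varphi(ff')=\varphi(f)+f\varphi(f')$ for $f,f'\in C$;
\item $\varphi(k)=k^2$ for $k\in W\subset C$, and $\varphi(\iota)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $R$ by $R+nX$, with $X\in\End(H)$. By \eqref{eq:period}, this adds $Rh\wedge Xh$ to $s(h)$. It therefore adds to $\varphi(f)$ the sum
$$\sum_{h\in W\setminus\{0\}}\big(Rh\cdot Xh+(Xh)^2\big).$$
The summand is a quadratic function of $h$, so the sum vanishes by \eqref{eq:sum}.

For (1), formula \eqref{eq:sum} gives
$$\pi(\varphi(f))=\sum_{w\neq0}s(f^{-1}w)+15\,\beta(f)=\beta(f).$$

For (2), let $R'$, $s'$, $r'$ be attached to $f'$, and use $RR'$ for $ff'$. Then
$$ff'(U(h))=U(RR'h)\,\big[(s(R'h)+fs'(h))/2\big].$$
Since $\beta(ff')=\beta(f)+f\beta(f')$, the function \eqref{eq:r} attached to $ff'$ is
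$$w\longmapsto r(w)+f\,r'(f^{-1}w).$$
By Lemma \ref{lem:wedge} and the equivariance of the maps $\lambda_w$, we have
$$\lambda_w\big(f\,r'(f^{-1}w)\big)=f\,\lambda_{f^{-1}w}\big(r'(f^{-1}w)\big).$$
Summing over $w$ gives (2).

For (3), lift $k$ to $H$. The corresponding translation acts on $\Theta$ as conjugation by $U(nk/2)$. With $R=1$, formula \eqref{eq:comm} gives $s(w)=w\wedge k$. As $\beta(k)=0$, we obtain
$$\varphi(k)=\sum_{w\neq0}(wk+k^2)=15\,k^2=k^2 .$$
For $\iota$, take $R=-1$. Then $s=0$ by \eqref{eq:sym}, and $\beta(\iota)=0$.
\end{proof}

\subsection{The cocycle $\beta$ does not lift}\label{sec:nonzero}

The cocycle $\beta$ factors through $\Mon^2$. We show that on this group it has no lift to $\Sym^2W$. The obstruction is a relation between three Eichler transvections.

For an isotropic vector $x\in\Alt H$, define $E_x\in\GL(N)$ by
$$E_x(\eps)=\eps+x,\qquad E_x(y)=y+n\,(y,x)\,(2\eps+x)\qquad(y\in\Alt H).$$
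The formulas of \S\ref{sec:lattice} show that $E_x$ is an isometry. It is unipotent and acts trivially on $N/L$, so it lies in $\Mon^2$. Since $n$ is even, it acts trivially on $\Alt W$, and hence on $W$. We have $\beta(E_x)=x\bmod 2$, and $gE_xg^{-1}=E_{gx}$ for $g\in\SL(H)$.

Let $t\in\SL(H)$ be the transvection $e_4\mapsto e_4+e_1$. Here and below, the basis vectors that are not mentioned are fixed. Put $x=e_1\wedge e_2$ and $x'=e_1\wedge e_3$.

\begin{lemma}\label{lem:relation}
In $\Mon^2$ we have $E_xE_{x'}=E_{x+x'}\,t^n$.
\end{lemma}

\begin{proof}
The vectors $x$ and $x'$ are isotropic and orthogonal, so all the maps involved fix them. Both sides send $\eps$ to $\eps+x+x'$.

Let $y\in\Alt H$, and put $a=(y,x)$ and $a'=(y,x')$. Checking on the basis $e_i\wedge e_j$, we find $t(y)=y+a'x-ax'$. Both sides then send $y$ to
$$y+2n(a+a')\,\eps+n(a+2a')\,x+na'\,x'.\qedhere$$
\end{proof}

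\begin{prop}\label{prop:nolift}
Let $d$ be an odd integer, let $\eta=e_1\wedge e_4+d\,e_2\wedge e_3$, and let $M$ be the stabilizer of $\eta$ in $\Mon^2$. Then $W^M=0$, and there is no cocycle $\psi:M\to\Sym^2W$ with $\pi\circ\psi=\beta$.
\end{prop}

\begin{proof}
The class $\eta$ is orthogonal to $x$ and $x'$, so $M$ contains $E_x$, $E_{x'}$ and $E_{x+x'}$. It also contains the images of $t$, of $\SL(\Z e_2\oplus\Z e_3)$, and of the two elements
\begin{align*}
g_1&:\quad e_2\mapsto e_2+e_1,\quad e_4\mapsto e_4-d\,e_3,\\
g_2&:\quad e_1\mapsto e_1+d\,e_2,\quad e_3\mapsto e_3-e_4 .
\end{align*}
By Lemma \ref{lem:wedge}, the group $\SL(H)$ acts on $W$ in the natural way. Since $d$ is odd, we have $W^{g_1}=\langle e_1,e_3\rangle$ and $W^{g_2}=\langle e_2,e_4\rangle$. These subspaces meet in $0$, so $W^M=0$.

Suppose that $\psi$ exists. If $E\in M$ acts trivially on $W$, the cocycle relation gives
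\begin{equation}\label{eq:conj}
\psi(gEg^{-1})=g\,\psi(E)\qquad(g\in M).
\end{equation}
The elements $g_1$ and $g_2$ fix $x$, so they fix $\psi(E_x)$. They also fix $e_1^2+e_1e_2+e_2^2$, which has the same image under $\pi$. The difference lies in $W^{g_1}\cap W^{g_2}=0$. Applying \eqref{eq:conj} with $g\in\SL(\Z e_2\oplus\Z e_3)$, we deduce that
$$\psi(E_{e_1\wedge v})=e_1^2+e_1v+v^2\qquad\text{for }v=e_2,\ e_3,\ e_2+e_3 .$$
The sum of these three elements is $e_1^2$. So Lemma \ref{lem:relation} gives
\begin{equation}\label{eq:contr}
\psi(t^n)=e_1^2\neq0 .
\end{equation}

On the other hand, $\beta$ vanishes on $\SL(H)$, so $\psi(t)=w^2$ and $\psi(g_1)=w'^2$ for some $w,w'\in W$. Write $w=\sum w_ie_i$. The elements $t$ and $g_1$ commute, whence
$$w_2e_1+w_4e_3=(g_1-1)w=(t-1)w'\in\F_2\,e_1 .$$
Thus $w_4=0$, and $t$ fixes $\psi(t)$. Then $\psi(t^n)=n\,\psi(t)=0$, which contradicts \eqref{eq:contr}.
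\end{proof}

\subsection{The main theorems}

We return to an arbitrary $n\geq3$.

\begin{theo}\label{th:class}
If $n$ is odd, then $C\to G$ is an isomorphism and $\Mon=\Gamma\rtimes C$.

If $n$ is even, then $\varphi$ identifies $C$ with the group
$$\widetilde G=\{(q,g)\in\Sym^2W\rtimes G\ :\ \pi(q)=\beta(g)\},$$
and $\Mon$ is obtained from $\widetilde G$ by pushing out along $W\subset\Gamma$. The class of \eqref{eq:markman} is the image in $H^2(G,\Gamma)$ of $\partial\beta$, where $\beta$ is the cocycle \eqref{eq:beta} and $\partial$ is the connecting map of \eqref{eq:sym2}.

Explicitly, for even $n$, write $ge_i=\sum_kg_{ki}e_k$ in $W$ and $\beta(g)=\sum_{i<j}\beta_{ij}(g)\,e_i\wedge e_j$. Then the extension $\Mon$ is isomorphic to the set $\Gamma\times G$ with the product
$$(\gamma,g)(\gamma',g')=(\gamma+g\gamma'+\omega(g,g'),\ gg'),$$
where
$$\omega(g,g')=\sum_{k=1}^4\Big(\sum_{i<j}\beta_{ij}(g')\,g_{ki}\,g_{kj}\Big)e_k\ \in\ W\subset\Gamma .$$
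\end{theo}

\begin{proof}
For odd $n$, this is Lemma \ref{lem:centralizer}.

Let $n$ be even. By Lemma \ref{lem:centralizer}, we have $\Mon=\Gamma C$ and $\Gamma\cap C=W$, so \eqref{eq:markman} is the push-out of $1\to W\to C\to G\to1$. Let $\bar f\in G$ denote the image of $f\in C$. By Proposition \ref{prop:phi}, the map $f\mapsto(\varphi(f),\bar f)$ is a homomorphism $C\to\widetilde G$ that induces the identity on $W$ and on $G$. It is therefore an isomorphism of extensions.

Let $\ell$ be the linear section of $\pi$ with $\ell(e_i\wedge e_j)=e_ie_j$ for $i<j$. Then $g\mapsto(\ell\beta(g),g)$ is a set-theoretic section of $\widetilde G\to G$. Its factor set $\omega$ satisfies
$$\omega(g,g')^2=\ell\beta(g)+g\,\ell\beta(g')-\ell\beta(gg')=g\,\ell(\beta(g'))-\ell(g\beta(g')).$$
The middle expression represents $\partial\beta$, by the definition of $\partial$. Finally,
$$g(e_ie_j)-\ell(ge_i\wedge ge_j)=\sum_kg_{ki}\,g_{kj}\,e_k^2,$$
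which gives the stated formula for $\omega$.
\end{proof}

By Lemma \ref{lem:wedge}, the cocycle $\omega$ can be computed from the action of $G$ on $H^2(K,\Z)/2$.

\begin{theo}\label{th:split}
The extension \eqref{eq:markman} splits if and only if $n$ is odd. If $n$ is even, its class has order $2$, and it remains nonzero on the stabilizer in $G$ of any class $\eta\in H^2(K,\Z)$ of divisibility $1$ with $(\eta,\eta)\equiv2\pmod4$.
\end{theo}

\begin{proof}
We may assume that $n$ is even. The class comes from $H^2(G,W)$, so it is killed by $2$. It suffices to prove the last assertion.

Write $(\eta,\eta)=2d$, with $d$ odd. The lattice $L$ contains two orthogonal hyperbolic planes. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, two vectors of divisibility $1$ and equal square are related by a product of Eichler transvections. These transvections lie in $\Mon^2$, by Theorem \ref{th:mon2}. We may therefore take $\eta=e_1\wedge e_4+d\,e_2\wedge e_3$.

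Let $G_\eta$ be the stabilizer of $\eta$, and suppose that a subgroup $\Sigma\subset\Mon$ maps isomorphically onto $G_\eta$. The image of $\iota$ is central in $G_\eta$, so $\Sigma$ contains a central element of the form $\gamma\iota$, with $\gamma\in\Gamma$. Write an element of $\Sigma$ as $\gamma'f$, with $\gamma'\in\Gamma$ and $f\in C$. It conjugates $\gamma\iota$ to $(f\gamma+2\gamma')\iota$. Hence the class of $\gamma$ in $\Gamma/2\Gamma$ is invariant under $G_\eta$. Multiplication by $n/2$ identifies $\Gamma/2\Gamma$ with $W$, so $\gamma\in2\Gamma$ by Proposition \ref{prop:nolift}.

After conjugating $\Sigma$ by an element of $\Gamma$, we may thus assume that $\iota\in\Sigma\subset C$. The restriction of $\varphi$ to $\Sigma$ is a cocycle lifting $\beta$. Since $\varphi(\iota)=0$ and $\iota$ acts trivially on $W$, it factors through $\Sigma/\langle\iota\rangle$. This quotient is the stabilizer of $\eta$ in $\Mon^2$, and we have contradicted Proposition \ref{prop:nolift}.
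\end{proof}

\noindent
{\it Remark.} Some hypothesis on $\eta$ is needed. Let $n$ be even, and let $\eta$ be primitive of divisibility $2n$. Then $\eta/2n$ generates $N/L$, so it is congruent to $\eps+y$ modulo $2N$ for some $y\in\Alt W$. On the stabilizer of $\eta$ we have $\beta(g)=gy-y$. This is a coboundary, so by Theorem \ref{th:class} the extension splits over that stabilizer.

\end{document}
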